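\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithmic}
\usepackage{algorithm}

\def\eod{\vrule height 6pt width 5pt depth 0pt}
\newcommand{\myparagraph}[1]{\par\smallskip\par\noindent{\bf{}#1:~}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{{\cal I}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\fsap}{\textsc{fsap}}
\newcommand{\fbap}{\textsc{fbap}}
\newcommand{\CoK}{\textup{Cut\_or\_Keep}}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\Keep}{\mathsf{Keep}}
\newcommand{\cut}{\mathit{cut}}
\newcommand{\keep}{\mathit{keep}}
\newcommand{\low}{\mathit{low}}
\newcommand{\high}{\mathit{high}}

\title{Flexible Storage Allocation:\\ A Short Proof of the Ratio $5/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
In the {\em flexible storage allocation problem}, jobs occupy fixed time
intervals and compete for a resource, such as memory in a cloud or spectrum in
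an optical network. A job may receive any contiguous block up to a given size,
and it pays for every unit it receives. The main theorem of Katz, Schieber and
Shachnai (2016) gives a $(\frac54+\eps)$-approximation when the intervals form a
{\em proper} interval graph. We prove this theorem, with $\eps=0$, by a single
averaging argument. An optimal non-contiguous allocation is wrapped around a
circle, and the circle is cut. On average, the cut destroys at most a quarter of
the profit of the jobs it hits, and these jobs form a feasible solution by
themselves.

We also give a short, independent proof of the hardness theorem of the same
paper: the problem is strongly NP-hard for unit profits and a common maximum
requirement. The proof works for every fixed requirement of at least $2$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Background and Motivation}
A connection in a flexgrid optical network uses one band of frequencies along its
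entire route, and connections that share a link need disjoint bands. The operator
may grant a narrower band than was requested, for proportionally smaller revenue.
On a path network the routes are intervals, so this is an interval scheduling
problem in which both the size and the position of each allocation must be
chosen. The same problem arises when cloud jobs with fixed start and end times
request contiguous storage.

If allocations need not be contiguous, the best sizes are easy to compute. The
question is how much profit has to be given up to make them contiguous.

\subsection{Problem Statement}
An instance of the {\em flexible storage allocation problem} (\fsap) consists of
an integer $W\ge1$, the number of resource units, and a set
$\cJ=\{J_1,\ldots,J_n\}$ of jobs. Job $J_i$ has
\begin{enumerate}
\item[(1)] a nonempty time interval $[s_i,e_i)$, also denoted by $J_i$;
\item[(2)] an integer maximum requirement $r_{max}(i)\ge 0$;
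\item[(3)] a profit $p_i\ge1$ per allocated unit.
\end{enumerate}
We call the resource units {\em colors} and number them $0,\ldots,W-1$. A
{\em block} is a possibly empty set of consecutive colors. A {\em feasible}
solution gives each $J_i$ a block $c(J_i)$ of at most $r_{max}(i)$ colors, so
that intersecting jobs get disjoint blocks. Its profit is $\sum_i p_i|c(J_i)|$,
and $OPT(\cJ)$ denotes the largest possible profit. Allowing arbitrary sets of
colors in place of blocks gives the {\em flexible bandwidth allocation problem}
(\fbap).

An instance is {\em proper} if no job interval properly contains another. It is
{\em uniform} if all $p_i$ equal $1$ and all $r_{max}(i)$ are the same. A
$\rho$-approximation algorithm finds, in polynomial time, a feasible solution of
profit at least $OPT(\cJ)/\rho$. All numbers, including $W$, are given in binary.

\subsection{Our Contribution}
The main theorem of Katz, Schieber and Shachnai~\cite[Theorem~2]{KSS16} provides,
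for each fixed $\eps>0$, a $(\frac54+\eps)$-approximation algorithm for proper
instances of \fsap. In Section~\ref{sec:proper} we obtain the ratio $\frac54$ for
the same instances, by a simpler deterministic algorithm with a short analysis.
The guarantee holds even against the optimum of \fbap. The only outside fact we
use is that a linear program with an interval matrix can be solved in integers in
polynomial time.

The same paper shows that uniform \fsap\ is strongly NP-hard. We reprove this as
well (Section~\ref{sec:uniform} and the Appendix). The two proofs are independent
of each other.

\myparagraph{Techniques}
The algorithm of~\cite{KSS16} guesses the optimum and divides the jobs into wide
and narrow ones. It finds one solution by dynamic programming on the wide jobs.
For a second solution, it rounds a linear program with a side constraint on the
profit of wide jobs, arranges the result on a circle, cuts the circle, and moves
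the narrow jobs that were cut into a reserved band of colors.

We keep the circle and the cut, and remove the guess, the division of the jobs,
the dynamic program, the side constraint, the rounding and the reserved band.
They are replaced by one observation. A job with $x$ colors loses at most
$x^2/(4W)$ colors, in expectation, to a random cut. If instead we serve
{\em only} the jobs hit by the cut, it receives $x^2/W$ colors in expectation.
Hence, if we choose between these two solutions with probabilities $\frac45$ and
$\frac15$, it receives at least
\[
\frac45\Bigl(x-\frac{x^2}{4W}\Bigr)+\frac15\cdot\frac{x^2}{W}=\frac45\,x
\]
colors in expectation, whatever the value of $x$.

\subsection{Related Work}
Shalom, Wong and Zaks~\cite{SWZ13} introduced the flexible problems, in a model
that also has minimum requirements. They solved \fbap\ by network flows and gave
a $\frac43$-approximation for proper instances of \fsap\ whose minimum
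requirements are at most $\lceil r_{max}(i)/2\rceil$. The method of cutting a
circular coloring, leaving each job its larger piece and thereby retaining
$\frac34$ of the profit, comes from their work; we follow its description
in~\cite{KSS16}. Shachnai, Voloshin and Zaks~\cite{SVZ14} proved \fsap\ NP-hard
and gave a $(2+\eps)$-approximation for arbitrary intervals.

The closest work is~\cite{KSS16}, which contains the only earlier proof of the
ratio $\frac54+\eps$ that we know. (A journal version is~\cite{KSS19}; our
comparisons refer to the arXiv text.) Two further ingredients of our proof appear
there. One is to balance the cut solution against a second solution. The other is
that jobs sharing a color are pairwise disjoint, which is used there to relocate
narrow jobs. Our contribution is to take these jobs as the second solution, and
to observe that their average profit pays for the average loss of the cut.

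The hardness proof in~\cite{KSS16} reduces from exact cover by $3$-sets. It uses
five families of weighted intervals and then removes the weights by slicing. We
use unit profits throughout and reduce from circular-arc coloring~\cite{GJMP80}.
Opening the circle to get intervals with constraints at both ends is a standard
step, familiar from precoloring extension~\cite{BHT92}. Like~\cite{KSS16}, we use
briefly overlapping intervals to force a change of color.

\section{Preliminaries}
\label{sec:prel}
The block sizes $x_i=|c(J_i)|$ of any feasible solution satisfy the constraints
of the linear program
\begin{equation}
\label{eq:lp}
\max\ \sum_{i=1}^n p_ix_i
\quad\mbox{s.t.}\quad
\sum_{i:\,t\in J_i}x_i\le W\ \ \forall\, t\in\{s_1,\ldots,s_n\},
\qquad 0\le x_i\le r_{max}(i)\ \ \forall\, i .
\end{equation}
Its optimal value $P$ is therefore at least $OPT(\cJ)$. The same bound applies to
\fbap.

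When the capacity constraints are listed in order of $t$, the ones in each column
of their matrix are consecutive. Such a $0/1$ matrix is totally unimodular, and a
bounded feasible linear program with a totally unimodular matrix and integral
right-hand sides and variable bounds has an integral optimum, computable in
polynomial time~\cite[Chapter~19]{S86}. Let $x=(x_1,\ldots,x_n)$ be an integral
optimum of~(\ref{eq:lp}). Note that $x_i\le W$ for all $i$.

\section{Approximating Flexible Storage Allocation}
\label{sec:proper}
Let $\cJ$ be proper, and number the jobs so that $s_1\le\cdots\le s_n$. By
properness, also $e_1\le\cdots\le e_n$. Place the colors on a circle and deal
them to the jobs in this order. That is, let $S_0=0$ and $S_i=x_1+\cdots+x_i$,
and give $J_i$ the {\em arc}
\[
A_i=\{z\bmod W:\ z\in\mathbb{Z},\ S_{i-1}\le z<S_i\},
\]
which has $x_i$ colors. For a color $\ell$, let $H(\ell)=\{i:\ell\in A_i\}$ index
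the jobs {\em hit} by~$\ell$. For $i\in H(\ell)$, let
$d_i(\ell)=(\ell-S_{i-1})\bmod W$ be the number of colors that precede $\ell$ in
$A_i$. Each color $\ell$ defines two solutions.

\begin{description}
\item[$\Cut(\ell)$:] Rename every color $z$ as $(z-\ell)\bmod W$. If
$i\notin H(\ell)$, then $A_i$ becomes a block, and $J_i$ gets this block. If
$i\in H(\ell)$, then $A_i$ becomes the top $d_i(\ell)$ colors together with the
bottom $x_i-d_i(\ell)$ colors, and $J_i$ gets the larger of these two blocks.
\item[$\Keep(\ell)$:] Each $J_i$ with $i\in H(\ell)$ gets the block
$\{0,\ldots,x_i-1\}$. The other jobs get nothing.
\end{description}
Their profits are
\begin{equation}
\label{eq:profits}
\cut(\ell)=P-\sum_{i\in H(\ell)}p_i\min\{d_i(\ell),\,x_i-d_i(\ell)\},
\qquad
\keep(\ell)=\sum_{i\in H(\ell)}p_ix_i .
\end{equation}
Algorithm \CoK\ tries both solutions at the boundaries of the arcs.

\begin{algorithm}[h]
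\caption{\CoK$(\cJ,\bar r_{max},\bar p,W)$}
\begin{algorithmic}[1]
\STATE Sort the jobs by left endpoint and find an integral optimum $x$
of~(\ref{eq:lp}).
\STATE Let $B=\{S_i\bmod W:\ 0\le i\le n\}$.
\STATE Return the most profitable of the solutions $\Cut(\ell)$ and
$\Keep(\ell)$, $\ell\in B$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of \CoK}

\begin{theorem}
\label{thm:main}
On every proper instance of \fsap, \CoK\ returns in polynomial time a feasible
solution of profit at least $\frac45P$. In particular, it is a
$\frac54$-approximation algorithm.
\end{theorem}

We check feasibility, average over all colors, and then show that the colors in
$B$ suffice.

\begin{lemma}
\label{lem:feasible}
$\Cut(\ell)$ and $\Keep(\ell)$ are feasible for every color $\ell$.
\end{lemma}
\begin{proof}
Suppose that $J_i$ and $J_j$ intersect, where $i<j$. For $i\le h\le j$ we have
$s_h\le s_j<e_i\le e_h$, so all of $J_i,\ldots,J_j$ contain $s_j$. Thus
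$S_j-S_{i-1}\le W$ by~(\ref{eq:lp}). The integers in $[S_{i-1},S_j)$ are then
distinct modulo $W$, and so $A_i\cap A_j=\emptyset$.

It follows that $\Cut(\ell)$, which only renames and removes colors, gives
intersecting jobs disjoint blocks. It also follows that the jobs hit by $\ell$
are pairwise disjoint, so $\Keep(\ell)$ has no conflicts. In both solutions $J_i$
gets at most $x_i\le r_{max}(i)$ colors.
\hfill\eod
\end{proof}

\begin{lemma}
\label{lem:average}
$\displaystyle\sum_{\ell=0}^{W-1}\bigl(4\,\cut(\ell)+\keep(\ell)\bigr)\ge 4WP$.
\end{lemma}
\begin{proof}
Job $J_i$ is hit by exactly $x_i$ colors $\ell$, and for these $d_i(\ell)$ takes
each of the values $0,\ldots,x_i-1$ once. Since
$\sum_{d=0}^{x_i-1}\min\{d,x_i-d\}=\lfloor x_i^2/4\rfloor$,
summing~(\ref{eq:profits}) gives
\[
\sum_\ell\cut(\ell)\ge WP-\frac14\sum_ip_ix_i^2,
\qquad
\sum_\ell\keep(\ell)=\sum_ip_ix_i^2 .
\]
Add four times the first relation to the second.
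\hfill\eod
\end{proof}

The last lemma is needed only because $W$ may be exponential in the input size.

\begin{lemma}
\label{lem:boundary}
Each of the functions $\cut$ and $\keep$ attains its maximum on $B$.
\end{lemma}
\begin{proof}
Note that $0\in B$, and let $a<b$ be consecutive elements of $B\cup\{W\}$. No arc
boundary lies strictly between them, so $H(\ell)=H(a)$ and
$d_i(\ell)=d_i(a)+\ell-a$ for $a\le\ell<b$. On this range $\keep$ is constant,
and $\cut$ agrees with the convex function
\[
f(\ell)=P-\sum_{i\in H(a)}p_i\min\{d_i(a)+\ell-a,\ x_i-d_i(a)-\ell+a\}.
\]
Also $f(b)=\cut(b\bmod W)$, because an arc with a boundary at $b$ contributes no
loss to either side. Hence $\cut(\ell)\le\max\{\cut(a),\cut(b\bmod W)\}$.
\hfill\eod
\end{proof}

\noindent
{\bf Proof of Theorem~\ref{thm:main}:}
By Lemma~\ref{lem:average}, some color $\ell$ has
$4\,\cut(\ell)+\keep(\ell)\ge4P$, so one of $\cut(\ell)$ and $\keep(\ell)$ is at
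least $\frac45P\ge\frac45\,OPT(\cJ)$. The output is at least as profitable by
Lemma~\ref{lem:boundary}, and it is feasible by Lemma~\ref{lem:feasible}. After
solving~(\ref{eq:lp}), the algorithm builds at most $2(n+1)$ solutions. With
blocks stored by their endpoints, this takes $O(n^2)$ arithmetic operations.
\hfill\eod

\section{Uniform \fsap\ Instances}
\label{sec:uniform}
We now turn to uniform instances, which need not be proper, and write $M$ for
the common maximum requirement. The hardness theorem of~\cite[Section~5]{KSS16}
concerns $M=3$ and $W$ not divisible by $3$. It is a special case of the next
theorem, which is proved in the Appendix.

\begin{theorem}
\label{thm:hard}
For every fixed $M\ge2$, \fsap\ is strongly NP-hard on instances with
$W\equiv1\pmod M$ in which $p_i=1$ and $r_{max}(i)=M$ for all $i$.
\end{theorem}

\appendix

\section{Hardness of \fsap\ for Uniform Instances}

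\noindent
{\bf Proof of Theorem~\ref{thm:hard}:}
A {\em $k$-labeling} of a family of arcs or intervals gives each member a label
in $\{1,\ldots,k\}$, with distinct labels for intersecting members. Given $k$ and
a family of circular arcs, it is NP-complete to decide whether a $k$-labeling
exists~\cite{GJMP80}. We may assume that $k$ is at most the number of arcs.

Choose a point of the circle that is not an endpoint. If more than $k$ arcs
contain it, the answer is no. Otherwise, add tiny arcs around it until exactly
$k$ do. Then add one arc covering the whole circle, and increase $k$ by one.
Neither step changes the answer. Opening the circle at the chosen point gives the
following NP-hard problem.
\begin{quote}
We are given $k\ge2$ and a family $\cI$ of closed subintervals of $[0,T]$ with
integer endpoints, where $T=O(|\cI|)$. The members containing $0$ are
$L_1,\ldots,L_k$, those containing $T$ are $R_1,\ldots,R_k$, and $L_1=R_1$. Is
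there a $k$-labeling in which $L_j$ and $R_j$ have the same label for every $j$?
\end{quote}

We build a uniform instance with $W=Mk+1$. Its jobs are described as closed
intervals with half-integer endpoints. Replacing $[a,b]$ by $[2a,2b+1)$ and
translating gives half-open intervals with nonnegative integer endpoints and the
same intersections.

Let $m=2k+1$ and $N=k(m+3)$. The {\em gadget} consists of the jobs
\[
F_t=[\,t-k+1,\ t\,]\quad(1\le t\le N),\qquad
U_j=[\,jm+\tfrac12,\ (j+1)m+\tfrac12\,]\quad(0\le j\le k).
\]
Note that $F_t,\ldots,F_{t+k-1}$ all contain time $t$, and that
$jm\equiv j\pmod k$. Translate $\cI$ to start at time $N+1$. For $1\le j\le k$,
merge $F_{N-k+j}$ and $L_j$ into one job, the smallest interval containing both.
This creates no new intersections within the gadget or within $\cI$. Attach a
time-reversed copy of the gadget to $R_1,\ldots,R_k$ in the same way. The
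instance has $|\cI|+O(k^2)$ jobs, and all its numbers are polynomially bounded.

Call the jobs $U_j$ of the two gadgets {\em markers}, and all other jobs
{\em regular}. A feasible solution is {\em tight} if each marker gets one color
and each regular job gets $M$ colors. Let $K$ be the number of markers plus $M$
times the number of regular jobs.

\begin{lemma}
\label{lem:tight}
A feasible solution has profit at least $K$ if and only if it is tight.
\end{lemma}
\begin{proof}
In each gadget, group $U_j$ with $F_{jm+1},\ldots,F_{jm+2k}$. These groups
contain no merged job, and they are pairwise disjoint. The first $k$ regular jobs
of the group meet $U_j$ at time $jm+1$, and the other $k$ meet it at time
$jm+k+1$. So if $U_j$ gets $u$ colors, the group earns at most
\[
u+2\min\{Mk,\,W-u\}=2Mk+\min\{u,\,2-u\}\le 2Mk+1 .
\]
It earns $2Mk+1$ exactly when $u=1$ and its regular jobs get $M$ colors each. A
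job outside the groups earns at most $M$. These bounds add up to $K$.
\hfill\eod
\end{proof}

For $1\le s\le k$, define the blocks
\[
\low(s)=\{M(s-1),\ldots,Ms-1\},\qquad \high(s)=\{M(s-1)+1,\ldots,Ms\}.
\]
Every block of $M$ colors contains exactly one of the colors $Ms-1$,
$1\le s\le k$. We call this $s$ its {\em slot}. Since $M\ge2$, both $\low(s)$ and
$\high(s)$ have slot $s$. In a tight solution, the slots form a $k$-labeling of
the regular jobs.

\begin{lemma}
\label{lem:reduction}
A tight solution exists if and only if $\cI$ has a $k$-labeling in which $L_j$
and $R_j$ have the same label for every $j$.
\end{lemma}
\begin{proof}
Consider a tight solution. Any $k$ consecutive jobs $F_t$ use all $k$ slots, so
$F_t$ and $F_{t+k}$ have the same slot. Hence there is a permutation $\sigma$ of
$\{1,\ldots,k\}$ such that $F_t$ has slot $\sigma(j)$ whenever
$t\equiv j\pmod k$. In particular, $L_j$ has slot $\sigma(j)$.

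Whenever $U_j$ and $k$ regular jobs share a time, their blocks partition the $W$
colors. Thus the color of $U_j$ is $Mq_j$ for some $q_j\in\{0,\ldots,k\}$, and
among these $k$ jobs the one with slot $s$ has block $\low(s)$ if $s\le q_j$, and
$\high(s)$ otherwise.

Fix $1\le j\le k$, and apply this to $U_{j-1}$ at time $jm$ and to $U_j$ at time
$jm+1$. The jobs $F_{jm+1},\ldots,F_{jm+k-1}$ contain both times and use all
slots except $\sigma(j)$. So for $s\ne\sigma(j)$, we have $s\le q_{j-1}$ if and
only if $s\le q_j$. But $q_{j-1}\ne q_j$, since $U_{j-1}$ and $U_j$ intersect.
Therefore
\[
\{q_{j-1},q_j\}=\{\sigma(j)-1,\sigma(j)\}.
\]
In other words, $q_0,\ldots,q_k$ is a walk on the path $0,1,\ldots,k$ that uses
every edge exactly once. Such a walk runs straight from one end to the other, so
$\sigma$ is either the identity or the reversal $j\mapsto k+1-j$. The same holds
for the permutation $\sigma'$ that gives the slots of $R_1,\ldots,R_k$. As
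$L_1=R_1$, we have $\sigma(1)=\sigma'(1)$, and as $k\ge2$, this forces
$\sigma=\sigma'$. The slots are thus the required labeling of $\cI$.

Conversely, suppose that such a labeling exists. Rename the labels so that $L_j$
and $R_j$ have label $j$, and give the block $\low(s)$ to each member of $\cI$
with label~$s$. In each gadget, give $U_j$ the color $Mj$. For $1\le j\le k$ and
$t\equiv j\pmod k$, give $F_t$ the block $\high(j)$ if $t\le jm$, and $\low(j)$
otherwise. The two rules agree on the merged jobs, so it remains to exclude
conflicts inside a gadget.

Jobs $F_t$ with the same residue $t\bmod k$ are pairwise disjoint. A color not
divisible by $M$ is used by only one residue class, and so causes no conflict.
The color $Mj$ is used only by
\begin{enumerate}
\item[(i)] if $j\ge1$, the jobs $F_t$ with $t\equiv j$ and $t\le jm$, which end
by time $jm$;
\item[(ii)] the marker $U_j=[\,jm+\frac12,\ (j+1)m+\frac12\,]$;
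\item[(iii)] if $j<k$, the jobs $F_t$ with $t\equiv j+1$ and $t\ge(j+1)m+k$,
which start at time $(j+1)m+1$ or later.
\end{enumerate}
These jobs are pairwise disjoint. Hence the solution is feasible, and it is
tight.
\hfill\eod
\end{proof}

By Lemmas~\ref{lem:tight} and~\ref{lem:reduction}, the optimum of the constructed
instance is at least $K$ exactly when $\cI$ has the required labeling. This
proves Theorem~\ref{thm:hard}.
\hfill\eod

\end{document}
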